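# Directed path spaces of PV programs with time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam and Raussen computed the homology of the execution space of a PV program under two hypotheses: the forbidden region is periodic, and resources are released without time delay. We remove both. The execution space of every PV program splits stably over the acyclic partitions of its transactions, with explicit summands. We obtain a closed formula in terms of order complexes, and the cohomology ring, when semaphores of capacity at least two are used in a two-phase manner and mutexes are used arbitrarily. For looping programs in this class the Betti numbers have a rational generating function. Once semaphores of capacity two are unrestricted, even the generating function for the number of components can fail to be D-finite.

## 1. Introduction

### 1.1 Programs

A *box of rank* $r\ge2$ in $\prod_{i=1}^n[0,\ell_i]$ is obtained by confining $r$ of the coordinates $x_i$ to closed intervals in $(0,\ell_i)$. An interval may be a point. A *program* is a finite family of boxes. We write $X$ both for the program and for the complement of its boxes. Let $\vec P(X)$ be the space of coordinatewise nondecreasing paths in $X$ from $0$ to $(\ell_1,\dots,\ell_n)$.

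This is Dijkstra's PV model. The coordinates are processes, and an interval runs from an acquisition $\mathsf P$ of a resource to its release $\mathsf V$. A resource of capacity $\kappa$ gives boxes of rank $\kappa+1$, and it is a *mutex* if $\kappa=1$. Conversely, each box can be given its own resource. A program has *zero delay* if all its intervals are points.

### 1.2 Previous results

Let $\mathcal F$ be an upward closed family of subsets of $[n]$, each of size at least two. Its *pattern space* has $\ell_i=k_i+1$ and all boxes $\{x_i=j_i\text{ for }i\in F\}$ with $F\in\mathcal F$ and $j_i\in[k_i]$. The main theorem of Meshulam and Raussen [MR] states that, over a field,

$$\sum_j\beta_j(\vec P(X))\,t^j=\sum_{m\in\mathbb N^{\mathcal F}}b_{\mathcal F,k}(m)\prod_{F\in\mathcal F}\Big(\sum_i\tilde\beta_i(\Delta_F)\,t^{|F|-3-i}\Big)^{m(F)}.\tag{1}$$

Here $\Delta_F$ is an order complex, defined below, and $b_{\mathcal F,k}(m)$ is an explicit count. They also show that the integral homology is free if that of every $\Delta_F$ is free. They leave three problems open: nonperiodic patterns, programs with time delay, and homology generators given by products of spheres.

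Raussen and Ziemiański [RZ] had found the homology and cohomology ring for point obstacles. Dobrinskaya [D] identified the homology of configuration spaces that model the periodic case with an Ext algebra.

For general programs there are finite cell models [R1, Z2], connectivity bounds [R2], and a discrete Morse model [Z3] that yields the homology when its differentials vanish. Every connected finite homotopy type occurs as a component of some $\vec P(X)$ [Z1]. I know of no earlier extension of (1) to general programs.

### 1.3 A formula for all programs

Cut each $[0,\ell_i]$ at finitely many points that lie in none of its intervals. Call the pieces *transactions*. They form a poset $J$, with one chain for each process. The *support* of a box is the set of transactions containing its intervals.

An ordering $(B_1,\dots,B_r)$ of a partition of a poset is *admissible* if $a\in B_i$, $b\in B_j$ and $a<b$ imply $i\le j$. A partition is *acyclic* if it has an admissible ordering. Let $\Pi(J)$ be the set of acyclic partitions of $J$.

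Endpoints of intervals are called *marks*. We may add further marks, and we do so if a transaction has none. For $B\subseteq J$, let $E_B$ be its set of marks and $\mathcal C_B$ the set of boxes supported in $B$. Let $\Omega_B\subset\mathbb R^{E_B}$ be the set of *schedules*, that is, functions $\tau$ that increase strictly along each process. A box with intervals $[l_i,r_i]$ *occurs in* $\tau$ if

$$\max_i\tau(l_i)\le\min_i\tau(r_i).$$

A subset of $\mathcal C_B$ *binds* $B$ if $\{B\}$ is the only acyclic partition of $B$ in which each of its supports lies in a block. Put

$$Z_B=\{(\tau,y)\in\Omega_B\times[0,\infty)^{\mathcal C_B}:\text{ the boxes }c\text{ with }y_c>0\text{ all occur in }\tau\text{ and together bind }B\}.$$

This is a locally compact finite union of relatively open polyhedral cones. It depends only on the subprogram $B$. Below, $Z^+$ is the one-point compactification of $Z$, and $D$ is Spanier–Whitehead duality.

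**Theorem A.** *For every program there is a stable equivalence*

$$\Sigma^\infty\vec P(X)_+\simeq\bigvee_{\pi\in\Pi(J)}\ \bigwedge_{B\in\pi}Q_B,\qquad Q_B\simeq\Sigma^{|E_B|}D(Z_B^+).$$

*In particular, with any coefficients,*

$$H_j(\vec P(X))\cong\bigoplus_{\pi\in\Pi(J)}H_c^{|E_J|-j}\Big(\prod_{B\in\pi}Z_B\Big).$$

### 1.4 A closed formula

Divide the marks of each process into *runs*: groups of consecutive marks in which no right endpoint strictly precedes a left endpoint. A box is *short* if each of its intervals has both endpoints in one run, and *long* otherwise. A program is *tame* if the runs can be chosen so that all long boxes have rank two.

A PV program is therefore tame if no process executes a $\mathsf V$ followed by a $\mathsf P$ inside a critical section of a resource of capacity at least two. Mutexes are otherwise unrestricted. All zero-delay programs are tame, whether periodic or not. So are all programs whose transactions obey two-phase locking.

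Suppose a long box has one interval from run $a$ to run $b$ and the other from $a'$ to $b'$. A *resolution* $\omega$ chooses either $b<a'$ or $b'<a$ for each long box. These choices and the process orders must generate a strict partial order $J_\omega$ on the runs.

The short boxes define a hypergraph on the runs. A set $B$ of runs is *connected* if the hyperedges contained in $B$ connect it. Singletons are connected. For connected $B$ with $|B|\ge2$, let $\Delta_B$ be the order complex of the poset of partitions of $B$ into connected sets, with the finest and coarsest partitions removed. We regard the empty complex, and the empty join, as $S^{-1}$.

**Theorem B.** *For a tame program,*

$$\Sigma^\infty\vec P(X)_+\simeq\bigvee_{(\omega,\pi)}\ \bigwedge_{B\in\pi,\ |B|\ge2}\Sigma^{|B|-3}D\Delta_B .$$

*Here $\omega$ ranges over the resolutions, and $\pi$ over the acyclic partitions of $J_\omega$ into connected antichains. With $d(\pi)=\sum_{B\in\pi,\,|B|\ge2}(|B|-2)$, this gives*

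$$H_j(\vec P(X);\mathbb Z)\cong\bigoplus_{(\omega,\pi)}\tilde H^{\,d(\pi)-j-1}\Big(\mathop{\ast}_{B\in\pi,\ |B|\ge2}\Delta_B;\ \mathbb Z\Big).$$

For a pattern space, make each mark a run. There is then one resolution. Exactly $b_{\mathcal F,k}(m)$ partitions have $m(F)$ blocks on each set $F\in\mathcal F$ of processes [MR, §4], so we recover (1). In that special case the stable statement also follows by duality from [MR, Theorem 3.1].

Theorem B thus settles the nonperiodic problem of [MR], and Theorems A and B treat time delay. Section 4 also describes the cohomology ring. It shows that products of spheres do not always generate the homology, even for pattern spaces.

### 1.5 The limit of closed formulas

For $k\in\mathbb N^n$, let $X_k$ be the program in which process $i$ is repeated $k_i$ times. Each box of $X$ has one copy for every choice of an iteration of each process it constrains. Over a fixed field, put

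$$\Psi_X(z,t)=\sum_{k,j}\beta_j(\vec P(X_k))\,z^kt^j .$$

**Theorem C.**

1. *If $X$ is tame, then $\Psi_X$ is rational.*
2. *There is a program with all capacities at most two for which $\Psi_X(z,0)$ is not D-finite. In particular, it is neither rational nor algebraic.*

So "rank two" in the definition of tameness cannot be replaced by "rank three". For the program in part 2, no regular language contains exactly one execution from each dihomotopy class, since regular languages have rational generating functions. Compare the automata for looping programs in [F+].

**Sources of the methods.** The idempotents in Section 3 are modelled on those of hyperplane face algebras [S, AM]. The space $Z_B$ comes from a simplicial resolution in the style of [V, ZŽ]. Lemma 1 adapts [MR, §2]. The shrinking of runs in Section 4 is a form of Ziemiański's execution equivalence [Z1, §3].

## 2. Schedules

Let $M\subseteq\Omega_J$ be the open set of schedules in which no box occurs.

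**Lemma 1.** *For any choice of additional marks, $\vec P(X)$ is weakly equivalent to $M$.*

*Proof.* Discard processes of length zero. Let $\delta$ be the linear path. A compact family of paths $p$ in $X$ has positive distance from the boxes. Hence $(1-\theta)p+\theta\delta$ stays in $X$ for all sufficiently small $\theta\ge0$, uniformly in $p$. For $\theta>0$ all its coordinates increase strictly. Applying this to maps of pairs $(D^m,S^{m-1})$ shows that the inclusion of the strictly increasing paths is a weak equivalence.

Replace a strictly increasing path by its inverse homeomorphisms $\tau_i:[0,\ell_i]\to[0,1]$. The path meets a box exactly when the box occurs in the restriction of $(\tau_i)$ to the marks. The straight-line homotopy to the piecewise linear interpolation of these values is a deformation retraction onto $M\cap(0,1)^{E_J}\cong M$. ∎

In [MR], the interior of a path must also avoid lattice flats in the boundary of the ambient rectangle. Strictly increasing paths do so automatically, so the same proof covers that convention. The usual convention with open intervals is equivalent as well.

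**Lemma 2.** *Let $K$ be the complement of finitely many boxes with open intervals. Shrink these to slightly smaller closed intervals, obtaining a program $X$. Then $\vec P(K)\simeq\vec P(X)$.*

*Proof.* Suppose each endpoint moves by at most $\varepsilon$, where $\varepsilon$ is small. Choose continuous nondecreasing self-maps $f_i$ of $[0,\ell_i]$ that fix $0$ and $\ell_i$ and collapse the closed $\varepsilon$-neighbourhood of each original endpoint to that endpoint. Put $f=\prod f_i$. Then $f(X)\subseteq K\subseteq X$. The straight-line homotopy from the identity to $f$ preserves $K$, $X$ and directed paths. ∎

## 3. Proof of Theorem A

We prove the theorem for $M$, in a slightly more general setting needed later. Let $J$ be any finite poset, each element of which carries a nonempty finite chain of marks. A schedule must increase strictly on each chain, and must put all marks of $a$ before all marks of $b$ whenever $a<b$. A box specifies marks $l_a\le r_a$ for each $a$ in its support. The other definitions are unchanged.

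Order $\Pi=\Pi(J)$ by refinement, with top element $\hat1=\{J\}$. The common refinement $\pi\wedge\rho$ of two acyclic partitions is acyclic, by the lexicographic ordering. Restricting and substituting orderings shows that

$$\{\rho\in\Pi:\rho\le\pi\}=\prod_{B\in\pi}\Pi(B).\tag{2}$$

Enumerate $\Pi$ as $\pi_1,\dots,\pi_m=\hat1$, so that $\pi_i\le\pi_j$ implies $i\le j$.

### Step 1. Restriction and concatenation

Let $M_B\subseteq\Omega_B$ consist of the schedules in which no box of $\mathcal C_B$ occurs. Put

$$M_\pi=\prod_{B\in\pi}M_B\subseteq\mathbb R^{E_J}.$$

If $\rho\le\pi$, then $M_\pi\subseteq M_\rho$. Denote every such inclusion by $r_\rho$.

Let $F=(B_1,\dots,B_r)$ be an admissible ordering of $\pi$. Let $v_F\in\mathbb R^{E_J}$ take the value $j$ on the marks of $B_j$, and define

$$s_F(\tau)=\tau+(1+\max\tau-\min\tau)\,v_F.$$

This translates the blocks in time so that each ends before the next begins. All order constraints between blocks then hold, and no box meeting two blocks occurs. Thus $s_F$ maps $M_\pi$ to $M$. It has two properties.

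- **(a)** $r_\pi s_F$ is homotopic to the identity of $M_\pi$, by the straight-line homotopy.
- **(b)** For each $\rho\in\Pi$, the map $r_\rho s_F$ factors through the inclusion $M_\pi\subseteq M_{\pi\wedge\rho}$. Indeed, the same argument inside each block of $\rho$ shows that the formula for $s_F$ maps $M_{\pi\wedge\rho}$ into $M_\rho$.

Choose an admissible ordering of each $\pi_j$, and write $s_j$ and $r_j$ for the corresponding maps.

### Step 2. The splitting

Put $\mathbb M_\pi=\Sigma^\infty(M_\pi)_+$ and $\mathbb M=\mathbb M_{\hat1}$. Fix a spectrum $T$, and define

$$N_\pi=\{u\in[T,\mathbb M_\pi]:r_\rho u=0\text{ for all }\rho<\pi\},$$
$$K_j=\{u\in[T,\mathbb M]:r_iu=0\text{ for all }i\le j\}.$$

Then $K_0=[T,\mathbb M]$, $K_{m-1}=N_{\hat1}$ and $K_m=0$.

The choice of enumeration gives $r_jK_{j-1}\subseteq N_{\pi_j}$. For $i<j$ we have $\pi_i\wedge\pi_j<\pi_j$, so (b) gives $s_jN_{\pi_j}\subseteq K_{j-1}$. By (a),

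$$K_{j-1}=K_j\oplus s_jN_{\pi_j},$$

and $1-s_jr_j$ is the projection onto $K_j$. Consequently

$$(s_j):\ \bigoplus_jN_{\pi_j}\xrightarrow{\ \cong\ }[T,\mathbb M].\tag{3}$$

Moreover, the map

$$q_J=(1-s_{m-1}r_{m-1})\cdots(1-s_1r_1)$$

projects $[T,\mathbb M]$ onto $N_{\hat1}$ for every $T$. So $q_J$ is an idempotent, and $r_\rho q_J=0$ for $\rho<\hat1$. Expanding the product shows that $1-q_J$ is a sum of maps, each factoring through some $r_\rho$ with $\rho<\hat1$.

Idempotents split in the stable homotopy category. Let $Q_J$ be the image of $q_J$. Define $q_B$ and $Q_B$ in the same way for each nonempty $B\subseteq J$. Put $q_\pi=\bigwedge_{B\in\pi}q_B$ and $Q_\pi=\bigwedge_{B\in\pi}Q_B$.

By (2), $r_\rho q_\pi=0$ for $\rho<\pi$, and $1-q_\pi$ is a sum of maps factoring through such $r_\rho$. Thus $q_\pi$ projects $[T,\mathbb M_\pi]$ onto $N_\pi$, so $N_\pi=[T,Q_\pi]$. By (3) and Yoneda's lemma, $\bigvee_\pi Q_\pi\to\mathbb M$ is an equivalence.

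Its composite with $(q_\pi r_\pi)_\pi:\mathbb M\to\bigvee_\pi Q_\pi$ is triangular, with identity maps on the diagonal. Hence $(q_\pi r_\pi)_\pi$ is also an equivalence. Applying this to each block of a partition and taking smash products gives

$$(q_\rho r_\rho)_{\rho\le\pi}:\ \mathbb M_\pi\xrightarrow{\ \simeq\ }\bigvee_{\rho\le\pi}Q_\rho\qquad(\pi\in\Pi).\tag{4}$$

### Step 3. The summands

Put $N=|E_J|$ and $U_\pi=M_\pi\cap\Omega_J$. The homotopy in (a) preserves $U_\pi$ and ends in $M\subseteq U_\pi$. So $U_\pi\hookrightarrow M_\pi$ is a homotopy equivalence.

Let $G_\pi$ be the set of $(\tau,y)\in\Omega_J\times[0,\infty)^{\mathcal C_J}$ such that every box $c$ with $y_c>0$ occurs in $\tau$ and is supported in a block of $\pi$. These sets are closed in $\Omega_J\times[0,\infty)^{\mathcal C_J}$, and

$$G_\pi\cap G_\rho=G_{\pi\wedge\rho}.$$

All sets here are semialgebraic, so their one-point compactifications can be triangulated compatibly with the closed subsets in question.

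The set $U_\pi\times\{0\}$ is open in $G_\pi$. Stratify its complement by the weak order that $\tau$ induces on the marks. Each stratum is the product of an open cell and a closed orthant of positive dimension, so its compactly supported cohomology vanishes. Therefore the collapse $G_\pi^+\to U_\pi^+$ is a stable equivalence.

Spanier–Whitehead duality for open subsets of $\mathbb R^N$ identifies $\Sigma^ND((U_\pi)_+)$ with $U_\pi^+$, and takes inclusions to collapses. Thus $\Sigma^ND\mathbb M_\pi\simeq G_\pi^+$, and $r_\rho$ is dual to the inclusion $G_\rho^+\subseteq G_\pi^+$.

Put $Q'_\rho=\Sigma^NDQ_\rho$. Dualizing (4) gives maps $Q'_\rho\to G_\rho^+$ such that, for every $\pi$,

$$\bigvee_{\rho\le\pi}Q'_\rho\xrightarrow{\ \simeq\ }G_\pi^+.\tag{5}$$

Let $G_{<\pi}=\bigcup_{\rho<\pi}G_\rho$. We show by induction that $Q'_\pi\to G_\pi^+/G_{<\pi}^+$ is an equivalence. Build $G_{<\pi}^+$ by adjoining the $G_\rho^+$ in the order of the enumeration. The successive quotients are $G_\rho^+/G_{<\rho}^+$. By the induction hypothesis, $\bigvee_{\rho<\pi}Q'_\rho\to G_{<\pi}^+$ is an equivalence. Comparing with (5) and taking cofibres completes the induction.

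Finally, $G_{\hat1}\setminus G_{<\hat1}=Z_J$, so $Q_J\simeq\Sigma^ND(Z_J^+)$. The same argument applies to every $B$. Together with Lemma 1 this proves Theorem A. ∎

The following application allows obstacles of arbitrary shape, which need not be tame.

**Corollary 3.** *Suppose any two boxes have equal or disjoint supports, and let $B_1,\dots,B_r$ be the distinct supports. Then*

$$\Sigma^\infty\vec P(X)_+\simeq\bigvee_I\ \bigwedge_{i\in I}\Sigma^\infty M_{B_i}.$$

*Here $I\subseteq[r]$ ranges over the sets for which the $B_i$ with $i\in I$, together with the remaining singletons, form an acyclic partition.*

*Proof.* Let $(\tau,y)\in Z_B$. For each $B_i$ that supports a box with $y_c>0$, choose a time at which that box occurs, and assign it to every transaction of $B_i$. Assign to each other transaction the time of one of its marks. This assignment is strictly order preserving, so these $B_i$ and the remaining singletons form an acyclic partition of $B$.

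Hence $Q_B\simeq*$ unless $B$ is a singleton or some $B_i$. Singletons give the sphere spectrum. Applying (4) to $B_i$ gives $Q_{B_i}\simeq\Sigma^\infty M_{B_i}$. ∎

## 4. Tame programs

### 4.1 Proof of Theorem B

**Shrinking the runs.** In each run choose a mark that is at least every left endpoint and at most every right endpoint in that run. Write $\bar e$ for the chosen mark in the run of $e$. Let $X'$ be the program obtained by replacing every interval $[l,r]$ by $[\bar l,\bar r]\subseteq[l,r]$. Let $M'\supseteq M$ be its schedule space, formed with the original marks.

For $0<\theta\le1$, put

$$(h_\theta\tau)(e)=\tau(\bar e)+\theta\,(\tau(e)-\tau(\bar e)).$$

This preserves $\Omega_J$ and $M'$. It also preserves $M$, since it only shrinks the time intervals. Avoiding a box is a strict inequality, so for small $\theta$ the map $h_\theta$ sends any given compact subset of $M'$ into $M$. Thus $M\hookrightarrow M'$ is a weak equivalence. By Lemma 1, we may now pass to $X'$ and keep only one mark per run.

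**Resolving the long boxes.** A long box is avoided exactly when $\tau(b)<\tau(a')$ or $\tau(b')<\tau(a)$. These two open conditions exclude each other. Hence $\vec P(X)$ is weakly equivalent to

$$\coprod_\omega M^\omega,$$

where $M^\omega$ is the schedule space of the poset $J_\omega$, with one mark per element and only the short boxes. Section 3 applies to each $M^\omega$.

**Computing $Z_B$.** A box now occurs exactly when $\tau$ is constant on its support. The level sets of a schedule form an acyclic partition. So if $(\tau,y)\in Z_B$, then $\tau$ is constant on $B$, and $B$ is an antichain.

Every partition of an antichain is acyclic, so binding $B$ means connecting it. Thus $Z_B$ is empty unless $B$ is a connected antichain. For a singleton, $Z_B=\mathbb R$ and $Q_B$ is the sphere spectrum.

Let $B$ be a connected antichain with $|B|\ge2$. Let $K$ be the simplex on the vertex set $\mathcal C_B$, and let $L$ be the subcomplex of families that do not connect $B$. Then

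$$Z_B\cong\mathbb R\times(0,\infty)\times(K\setminus L),\qquad Z_B^+\simeq\Sigma^3L.$$

Send each nonempty face of $L$ to the partition of $B$ into its components. This is an order-preserving map to the poset defining $\Delta_B$. The preimage of each principal lower ideal is the face poset of a nonempty simplex. By Quillen's fibre lemma, $L\simeq\Delta_B$.

Hence $Q_B\simeq\Sigma^{|B|-3}D\Delta_B$. The homology formula follows because a join of $r$ spaces is the $(r-1)$-fold suspension of their smash product. ∎

### 4.2 The cohomology ring

Fix $\omega$. For an antichain $B$, the space $M_B$ is the complement of a diagonal subspace arrangement in $\mathbb R^B$, and $|B|\le n$. We express the cohomology ring through these spaces, whose dimension is bounded independently of the length of the program.

Let $\mathcal O$ be the set of admissible orderings $F$ of partitions $\pi(F)$ of $J_\omega$ into antichains. Write $F'\le F$ if $F'$ arises by splitting the blocks of $F$ into consecutive blocks. In that case put

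$$s_{F'F}=r_{\pi(F)}s_{F'}:M_{\pi(F')}\to M_{\pi(F)}.$$

**Theorem 4.** *With coefficients in any commutative ring, the maps $s_F^*$ give a ring isomorphism*

$$H^*(M^\omega)\cong\Big\{(u_F)\in\prod_{F\in\mathcal O}H^*(M_{\pi(F)}):\ s_{F'F}^*u_F=u_{F'}\text{ whenever }F'\le F\Big\}.$$

*Proof.* The straight-line homotopy gives $s_Fs_{F'F}\simeq s_{F'}$. So we have a ring homomorphism to the right-hand side.

By (4), $H^*(M_\pi)=\bigoplus_{\rho\le\pi}H^*(Q_\rho)$, and the maps $r^*$ are the inclusions of summands. Only partitions into antichains contribute. Let $u\in H^*(Q_\pi)$. If $\pi\le\pi(F)$, then $s_F^*u=u$ by (a). Otherwise, by (b), $s_F^*u$ has components only at partitions $\rho<\pi$.

For injectivity, take $u\ne0$ and a maximal $\pi$ with $u_\pi\ne0$. If $F$ is an admissible ordering of $\pi$, then $(s_F^*u)_\pi=u_\pi\neq0$.

For surjectivity, take a nonzero compatible family. Let $\pi$ be the last partition in the enumeration for which some $(u_F)_\pi$ is nonzero. Then $(u_F)_\pi=(u_{F'})_\pi$ whenever $F'\le F$ and $\pi\le\pi(F')$.

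The poset $\{F\in\mathcal O:\pi\le\pi(F)\}$ is connected. Indeed, each element is refined by an admissible ordering of $\pi$. Two such orderings differ by swaps of adjacent unrelated blocks, and both sides of a swap refine the ordering in which those two blocks are merged.

So these components have a common value $u\in H^*(Q_\pi)$. Subtracting the image of $u$ leaves a family with only earlier components. Induction completes the proof. ∎

### 4.3 Products of spheres

Say that a space has *property (S)* over a given field if its homology is spanned by images of fundamental classes of products of spheres. A point counts as the empty product.

**Corollary 5.** *The space $M^\omega$ has (S) if and only if $M_B$ has (S) for every antichain $B$. For pattern spaces, (S) is therefore independent of $k\ge(1,\dots,1)$. There is a pattern on six processes for which (S) fails for every such $k$.*

*Proof.* By (3), the homology of $M^\omega$ is spanned by the images of the maps $s_F$ with $F\in\mathcal O$. The Künneth formula gives sufficiency. Conversely, an antichain $B$ and the remaining singletons form an acyclic partition, so $M_B$ is a homotopy retract of $M^\omega$ by (a). For a pattern space, the spaces $M_B$ that arise do not depend on $k$.

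Let $\mathcal F$ be generated by the sets $\{i,j,6\}$, where $ij$ is a diagonal of the pentagon on $\{1,\dots,5\}$. Take $B$ with one element in each process. Dividing out translations identifies $M_B$, up to homotopy, with

$$\mathbb R^5\setminus\bigcup_{ij}\{\tau_i=\tau_j=0\}.$$

This relation between diagonal and coordinate arrangements is noted in [D]. The displayed space is homotopy equivalent to the real moment-angle complex of the pentagon, which is the closed orientable surface of genus five [BP, Chapter 4]. Every map from $S^2$ or $S^1\times S^1$ to this surface has degree zero. ∎

## 5. Proof of Theorem C(1)

Use the runs of $X$ in every iteration. A *letter* is a nonempty connected set of runs of $X$, with at most one run from each process.

Consider words in which each process $i$ passes through its runs in order, a whole number $k_i$ of times. Position in the word is then a schedule for the runs of $X_k$. Call the word *legal* if no long box occurs in this schedule. Legal words form a regular language, because an automaton need only remember the current position of each process within its loop.

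Legal words correspond bijectively to triples $(k,\omega,\pi)$ from Theorem B together with an admissible ordering of $\pi$.

Call two letters *dependent* if they involve a common process. Also call them dependent if, for some long box, one contains $b$ and the other $a'$, or one contains $b'$ and the other $a$.

Dependent blocks are comparable in the order that $J_\omega$ induces on $\pi$. For example, either $b<a'$ or $a'\le b'<a\le b$. Conversely, that order is generated by relations between dependent blocks. Hence the words belonging to one triple form exactly one class under swaps of adjacent independent letters.

By the theorem of Anisimov and Knuth [AK], the lexicographically least words of such commutation classes form a regular language. Its intersection with the legal words contains exactly one word for each triple.

Give a letter $B$ the Poincaré polynomial of $Q_B$ as its weight. Multiply this weight by $z_i$ for each process $i$ whose last run lies in $B$. By Theorem B, $\Psi_X$ is the weighted generating function of a regular language, so it is rational. ∎

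## 6. Proof of Theorem C(2)

Two pairs of processes will act as the two heads of a finite automaton. The cycles of this automaton will be components of the path space, and their number will involve a greatest common divisor.

### Step 1. The track

Let $\Gamma\subset\mathbb R^2$ be the smallest set that is invariant under $6\mathbb Z^2$ and under exchange of the coordinates, and contains:

- the horizontal axis;
- the boundary of the square $[4,5]\times[1,2]$;
- the polygonal arcs $(3,0),(3,1),(4,1)$ and $(5,2),(5,3),(6,3)$.

This graph is a union of closed pieces of three kinds.

- A *cross* consists of the points on the two grid lines through a point of $6\mathbb Z^2$ that lie within distance $2$ of that point. Let $C$ be the union of the crosses.
- A square boundary consists of two directed arcs. Call one a *passage* and the other a *mirror*, making the choice periodically.
- A *junction* is the closure of a remaining component. It is a four-legged tree centred at a translate of $(3,0)$ or $(0,3)$. Let $Y$ be the union of the junctions.

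From the centre of a cross, a directed path can proceed to either of two junctions. From a junction it proceeds to a cross, or along a passage or a mirror to another junction.

A *tape* $\gamma$ is a directed edge path in $\Gamma$ from $0$ to some $(6k_1,6k_2)$. It passes through $|\gamma|=k_1+k_2$ junctions. For a closed polyhedron $W\subseteq\Gamma\times\Gamma\times[-1,1]^d$, put

$$\Phi_W(u,v)=\sum_{\gamma,\gamma'}\beta_0\big(W\cap(\gamma\times\gamma'\times[-1,1]^d)\big)\,u^{|\gamma|}v^{|\gamma'|}.$$

### Step 2. The automaton

Two heads sit at junctions of two tapes. A *state* specifies a direction for each head and whose turn it is. Identify the eight states with a subset $S$ of $(-1,1)^2$.

A *move* is made by the head whose turn it is. If that head faces a passage, it crosses to the next junction and keeps its direction. If it faces a mirror, it stays and reverses direction. In both cases the turn passes to the other head.

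For each passage or mirror $A$ and each $h\in\{1,2\}$, there are four moves in which head $h$ faces $A$. They pair up eight distinct points of $\partial A\times S$. Represent them by disjoint axis-parallel polygonal arcs in $A\times[-1,1]^2$ that meet $\partial A\times[-1,1]^2$ only at their ends. This is possible because $A\times[-1,1]^2$ is three-dimensional. Choose the arcs periodically, and let $\Theta_h$ be their union over all $A$.

Let $W\subset\Gamma\times\Gamma\times[-1,1]^2$ be the union of:

- the *free part* $(C\times\Gamma\cup\Gamma\times C)\times[-1,1]^2$;
- the set $Y\times Y\times S$, whose components are the *configurations*;
- the sets $\{(p_1,p_2,s):(p_h,s)\in\Theta_h,\ p_{3-h}\in Y\}$ for $h=1,2$.

Fix two tapes. Over them the free part is nonempty and connected. A configuration touches it exactly when one of its heads is next to a cross on its tape. The remaining pieces join configurations that differ by a move.

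A *segment* of a tape is a maximal string of junctions joined by passages. It is *closed* if it has a mirror at each end. If one head is in a segment that is not closed, successive moves bring some head next to a cross. Such a configuration is connected to the free part.

Suppose instead that the heads lie in closed segments with $a$ and $b$ junctions. Their positions and directions run through cycles of lengths $2a$ and $2b$. Two consecutive moves act as translation by $(1,1)$ on $\mathbb Z/2a\times\mathbb Z/2b$. This pair of segments therefore contributes exactly $2\gcd(a,b)$ further components.

Excursions from one cross to the next have generating function $2u/(1-2u)$. So tapes have generating function $(1-2u)/(1-4u)$. A tape with a distinguished closed segment of $a$ junctions consists of an initial part ending at a junction, a mirror, the segment, a mirror, and a final part starting at a junction. These tapes have generating function

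$$\frac{2u}{1-4u}\cdot u^a\cdot\frac{u}{1-4u}.$$

Consequently

$$\Phi_W=\frac{(1-2u)(1-2v)}{(1-4u)(1-4v)}+\frac{8u^2v^2}{(1-4u)^2(1-4v)^2}\sum_{a,b\ge1}\gcd(a,b)\,u^av^b.\tag{6}$$

### Step 3. The series (6) is not D-finite

It suffices to treat $g=\sum_{b\ge1}g_b(u)v^b$, where

$$g_b(u)=\sum_{a\ge1}\gcd(a,b)\,u^a=\sum_{e\mid b}\varphi(e)\frac{u^e}{1-u^e}.$$

If $g$ were D-finite, it would be annihilated by an operator $\sum_{j\ge0}v^jL_j(u,\partial_u)$ with polynomial coefficients and $L_0\ne0$. Then

$$L_0g_b=-\sum_{1\le j<b}L_jg_{b-j}.$$

At a primitive $b$-th root of unity, $g_b$ has a pole and the right-hand side does not. The leading coefficient of $L_0$ must therefore vanish there. This holds for every $b$, which is impossible for a nonzero polynomial.

### Step 4. Reduction to binary constraints

Write $x_1,\dots,x_4$ for the track coordinates, and call the remaining coordinates *auxiliary*. A *condition* says one of two things: some $x_i$ lies, modulo $6$, in a given open subinterval of $(0,6)$; or some auxiliary coordinate lies in a given relatively open subinterval of $[-1,1]$. A *clause of arity $r$* forbids the conjunction of $r$ conditions on distinct coordinates.

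*The set $W$ is cut out of $\Gamma\times\Gamma\times[-1,1]^2$ by finitely many clauses.* To see this, note that setting a track coordinate to $0$ sends crosses and square boundaries into $C$, and junctions into $C\cup Y$. It therefore maps $W$ into itself.

Choose a periodic rectilinear grid that includes the multiples of $6$ and has both $W$ and its ambient set as subcomplexes. For each ambient cell outside $W$, forbid its open star, but omit the conditions on those track coordinates that equal a multiple of $6$ on the cell. This is a clause.

If a point of $W$ violated this clause, we could reset the omitted coordinates and translate by a period. That would give a point of $W$ in the open star of the cell, which is impossible because $W$ is a subcomplex. Modulo periods there are finitely many cells, so the claim follows.

Next we lower the arities by adding auxiliary coordinates.

- Replace a clause $L_1\wedge\dots\wedge L_r$ with $r\ge4$ by the two clauses
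$$L_1\wedge L_2\wedge(s>-1),\qquad(s<1)\wedge L_3\wedge\dots\wedge L_r,$$
where $s$ is new. The permitted values of $s$ form an interval or a point, unless all $L_i$ hold. In that case there are none.

- For a clause $L_1\wedge L_2\wedge L_3$, introduce $(s,s')$ and confine it to $\partial[-1,1]^2$. Replace the clause by the requirements
$$L_1\Rightarrow s'\ge0,\qquad L_2\Rightarrow(s'\le0\text{ and }s\ge0),\qquad L_3\Rightarrow(s'\le0\text{ and }s\le0).$$
All of this is expressed by clauses of arity two. The permitted set is a circle, an arc or a point, unless all three $L_i$ hold. In that case it is empty.

Over each pair of tapes, forgetting the new coordinates is a surjection of compact polyhedra with connected fibres. It is therefore bijective on components. After finitely many steps we obtain $W'\subseteq\Gamma\times\Gamma\times[-1,1]^d$, defined by clauses of arity at most two, with $\Phi_{W'}=\Phi_W$.

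### Step 5. The program

By Lemma 2 we may use open intervals. Take a process $x_0\in[0,1]$, four processes $x_1,\dots,x_4\in[0,6]$, and $d$ processes $s_1,\dots,s_d$ with range $[-3,3]$. Forbid the following boxes:

1. finitely many rank-two boxes that confine $(x_1,x_2)$ and $(x_3,x_4)$ to $\Gamma$;
2. for each clause of $W'$, its conditions together with $x_0\in(0,1)$, where relatively open subintervals of $[-1,1]$ are extended to open subintervals of $(-2,2)$;
3. for each $\alpha\in[d]$, the two boxes given by $x_0\in(0,1)$ and $1<|s_\alpha|<2$.

The boxes in item 1 exist because $\Gamma$ contains the boundary of $[0,6]^2$. All boxes have rank two or three, so all capacities are at most two.

Run $x_0$ once, and run $x_1,\dots,x_4$ any number of times. For a subset $I\subseteq[d]$, run $s_\alpha$ once if $\alpha\in I$, and zero times otherwise. The state space is a rectilinear cubical complex in which $x_0$ traverses a single edge. Let $W_I$ be the subcomplex of positions of the other processes at which this step is allowed.

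By the cube-chain model [Z2, Theorems 1.2 and 1.3], the components of the path space are the directed edge paths modulo flips across squares. An edge path determines two tapes $\gamma,\gamma'$. Flips do not change them, because $\Gamma$ is one-dimensional. The path also determines the vertex $w\in W_I$ at which $x_0$ moves.

Paths with the same $\gamma,\gamma',w$ are equivalent, since all of $\gamma\times\gamma'\times[-3,3]^I$ is allowed when $x_0\in\{0,1\}$. A flip involving the step of $x_0$ moves $w$ along an edge of $W_I$ over $\gamma\times\gamma'$, and every such edge arises in this way. Other flips fix $w$. Thus the components with given tapes correspond to the components of $W_I$ over those tapes.

By item 3, each $s_\alpha$ on $W_I$ lies in $[-3,-2]$, $[-1,1]$ or $[2,3]$. In the two outer intervals, every clause involving $s_\alpha$ is void.

Let $\Phi_I$ be the series of Step 1 for the set defined by those clauses whose auxiliary coordinates all belong to $I$. Let $\Psi_I(u,v)$ be the coefficient of $z_0\prod_{\alpha\in I}z_{s_\alpha}$ in $\Psi_X(z,0)$, taken with respect to $z_0$ and all auxiliary variables, and specialized at $z_1=z_2=u$ and $z_3=z_4=v$. We have shown that

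$$\Psi_I=\sum_{I'\subseteq I}2^{|I\setminus I'|}\,\Phi_{I'}.$$

Inverting this relation gives

$$\Phi_W=\Phi_{[d]}=\sum_{I\subseteq[d]}(-2)^{d-|I|}\,\Psi_I.$$

D-finite series are closed under coefficient extraction, identification of variables and linear combinations [L]. If $\Psi_X(z,0)$ were D-finite, then $\Phi_W$ would be too, contradicting Step 3. ∎
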